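\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,enumitem,hyperref}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\fbar}{\bar f}
\newcommand{\gen}{\textup{($\star$)}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Leg}{Leg}
\DeclareMathOperator{\disc}{disc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Short proofs of generic Manin--Mumford}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bary-Soroker and Kadets proved a Manin--Mumford type theorem for sets of algebraic numbers with growing degrees, large Galois groups and almost disjoint splitting fields. They applied it to the roots of classical polynomials and of random polynomials of bounded height. We give short proofs of the criterion and of both applications. Generalized Laguerre polynomials with different parameters are told apart by the valuation of a discriminant at one prime. For random polynomials we use neither irreducibility nor any information on Galois groups: a count modulo one prime and a height inequality suffice. This argument works for every interval of coefficients containing at least two integers.
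\end{abstract}

\maketitle

\section{Introduction}

Theorems on unlikely intersections say that distinguished points can be dense in a variety only for an evident reason. The model case is due to Ihara, Serre, and Tate \cite{Lan65}: an irreducible curve in $\mathbb{G}_m^2$ through infinitely many torsion points is a torsion coset. Laurent \cite{Lau84} extended this to all tori, and the corresponding statement for abelian varieties is the Manin--Mumford conjecture, proved by Raynaud \cite{Ray83}. Bary-Soroker and Kadets \cite{BK26} asked what happens when the roots of unity are replaced by another set $\calS\subseteq\Qbar$, and introduced the following terminology.

\begin{definition}
A subvariety of $\Aff^n_\C$ is \emph{$\calS$-special} if it is defined by equations of the forms $x_i=x_j$ and $x_i=s$ with $s\in\calS$. It is \emph{$\calS^\pm$-special} if equations $x_i=-x_j$ may be used as well. The set $\calS$ is \emph{special} (respectively, \emph{signed-special}) if, for all $n$ and all $B\subseteq\calS^n$, the Zariski closure of $B$ is a finite union of $\calS$-special (respectively, $\calS^\pm$-special) varieties.
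\end{definition}

As reported in \cite{BK26}, Binyamini, Kiro, and Pila showed by o-minimal methods that the roots of the Laguerre polynomials form a special set; see \cite{BKKP26} for related work on zeros of Bessel functions. The purpose of this paper is to simplify the proofs of the three theorems in the introduction of \cite{BK26}. The first concerns classical families.

\begin{theorem}\label{thm:classical}
The roots of each of the following families form a special set:
\begin{enumerate}
\item the truncated exponentials $\sum_{i=0}^n x^i/i!$;
\item the trinomials $x^n-x-1$;
\item the Bessel polynomials $\sum_{i=0}^n\frac{(n+i)!}{2^i(n-i)!\,i!}x^i$;
\item the generalized Laguerre polynomials $L_n^{(a)}(-x)=\sum_{i=0}^n\binom{n+a}{n-i}\frac{x^i}{i!}$, where $n\geq1$ and $a$ runs over a finite subset of $\Q\smallsetminus\Z_{<0}$.
\end{enumerate}
The roots of each of the following families form a signed-special set:
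\begin{enumerate}\setcounter{enumi}{4}
\item the truncated cosines $\sum_{i=0}^n(-1)^ix^{2i}/(2i)!$;
\item the Hermite polynomials $H_n(x)=(-1)^ne^{x^2/2}\frac{d^n}{dx^n}e^{-x^2/2}$;
\item assuming the Hardy--Littlewood conjecture \cite[Conjecture D]{HL23}, the Legendre polynomials $\Leg_p$ with $p$ prime, and likewise the polynomials $\Leg_{p+1}$ with $p$ prime.
\end{enumerate}
\end{theorem}

The second concerns random polynomials. It is proved in \cite{BK26} when $H$ exceeds a large absolute constant, and our argument removes that restriction.

\begin{theorem}\label{thm:random}
Let $I$ be a set of $H\geq2$ consecutive integers. Choose $f_1,f_2,\ldots$ independently, with $f_n$ uniform among the monic polynomials of degree $n$ whose non-leading coefficients lie in $I$ and whose constant term is nonzero. Almost surely, the set of all roots of all the $f_n$ is special.
\end{theorem}

The third is a Galois-theoretic criterion. For $\alpha\in\Qbar$, write $L_\alpha$ for the Galois closure of $\Q(\alpha)$, and regard $G_\alpha=\Gal(L_\alpha/\Q)$ as a group of permutations of the conjugates of $\alpha$.

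\begin{definition}\label{def:generic}
A set $\calS\subseteq\Qbar$ satisfies \gen{} if the following hold after finitely many of its elements are discarded.
\begin{enumerate}
\item Each degree is attained by only finitely many elements of $\calS$.
\item For every $\alpha\in\calS$, the group $G_\alpha$ contains the alternating group $A_{\deg\alpha}$.
\item If $\alpha,\beta\in\calS$ are not conjugate, then $[L_\alpha\cap L_\beta:\Q]\leq2$.
\end{enumerate}
\end{definition}

In \cite{BK26}, condition (3) is allowed to fail for finitely many pairs. Discarding the members of those pairs gives the form above.

\begin{theorem}[Generic Manin--Mumford]\label{thm:GMM}
Every set satisfying \gen{} is special.
\end{theorem}

We now compare the proofs with those of \cite{BK26}, none of whose results is used here.

For Theorem~\ref{thm:GMM} we keep the idea that one coordinate has large degree over the others. We get this from $3$-cycles, by the commutator argument behind Ribet's lemma \cite{Rib75}, without determining the Galois group of a compositum. The geometric part then comes down to looking at a leading coefficient.

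For Theorem~\ref{thm:classical} we quote, as \cite{BK26} does, the known Galois groups of the individual polynomials. The real work is condition (3) for Laguerre polynomials with different parameters. In \cite{BK26} this takes a sequence of case distinctions, several Newton polygons and two appeals to Siegel's theorems. Here it follows from one valuation of a field discriminant.

The largest saving is in Theorem~\ref{thm:random}, whose proof fills most of \cite{BK26}. There \gen{} is verified almost surely, using irreducibility estimates and a several-prime version of the sieve and permutation group analysis of \cite{BKK23}. We bypass \gen{}, and so do not recover those statements about Galois groups. Nor do we need irreducibility, which for $I=\{0,1\}$ was established only recently \cite{Kog26}. Instead we reduce modulo a prime $p\mid H$, where $f_n$ is essentially uniform, as in \cite{BK20}. A direct count shows that any relation among the reduced roots has to involve Frobenius. A height inequality in the manner of Amoroso and Dvornicich \cite{AD00} shows that Frobenius cannot account for a relation in characteristic zero.

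Section~\ref{sec:GMM} contains the proof of Theorem~\ref{thm:GMM}. Theorem~\ref{thm:classical} is proved in Sections~\ref{sec:classical} and~\ref{sec:Laguerre}. Section~\ref{sec:random}, which depends on the earlier sections only through Lemma~\ref{lem:reduction}, proves Theorem~\ref{thm:random}.

\section{Proof of Theorem~\ref{thm:GMM}}\label{sec:GMM}

We first reduce to a statement about one polynomial at a time.

\begin{lemma}\label{lem:reduction}
Let $\calS\subseteq\Qbar$. Suppose that for every $k$ and every nonzero $F\in\Z[x_1,\ldots,x_k]$ there is a finite set $Z_F\subseteq\calS$ such that
\[
F(\alpha_1,\ldots,\alpha_k)\neq0\qquad\text{for all distinct }\alpha_1,\ldots,\alpha_k\in\calS\smallsetminus Z_F.
\]
Then $\calS$ is special.
\end{lemma}

\begin{proof}
The hypothesis extends to nonzero $F$ with complex coefficients. Indeed, apply to the coefficients a $\Qbar$-linear map $\C\to\Qbar$ that does not kill all of them, take the product of the Galois conjugates of the result, and clear denominators. This gives a nonzero integer polynomial vanishing at every algebraic zero of $F$.

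Let $V$ be an irreducible component of the closure of $B\subseteq\calS^n$, so that $B\cap V$ is dense in $V$. Let $W\supseteq V$ be the variety defined by all the equations $x_i=x_j$ and $x_i=s$, $s\in\calS$, that hold on $V$. After renumbering, $x_1,\ldots,x_k$ identify $W$ with $\Aff^k$. If $V\neq W$, then some nonzero $F(x_1,\ldots,x_k)$ vanishes on $V$. Hence $B\cap V$ is covered by the finitely many hyperplanes $x_i=x_j$ and $x_i=s$, with $i,j\leq k$, $i\neq j$ and $s\in Z_F$. One of these contains $V$, and therefore $W$, which is absurd. So $V=W$ is $\calS$-special.
\end{proof}

Now let $\calS$ satisfy \gen{}. The hypothesis of Lemma~\ref{lem:reduction} is insensitive to finite changes of $\calS$. We may thus assume that (1)--(3) hold without exceptions and that all degrees are at least $5$.

\begin{lemma}\label{lem:degree}
For distinct $\alpha_1,\ldots,\alpha_k\in\calS$, the degree of $\alpha_1$ over $\Q(\alpha_2,\ldots,\alpha_k)$ is at least $\deg\alpha_1-k$.
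\end{lemma}

\begin{proof}
Let $\Omega$ be the set of conjugates of $\alpha_1$. Call a normal subgroup of $\Gal(\Qbar/\Q)$ \emph{full} if it induces every even permutation of $\Omega$. The whole group is full. If $N$ and $N'$ are full, then so is $N\cap N'\supseteq[N,N']$, because the alternating group is perfect. If $\alpha_i\notin\Omega$, then by (3) the image of $\Gal(\Qbar/L_{\alpha_i})$ in $G_{\alpha_1}$ has index at most $2$. This image contains all squares, hence all $3$-cycles, so $\Gal(\Qbar/L_{\alpha_i})$ is full.

Intersecting these subgroups, we see that every $3$-cycle of $\Omega$ is induced by an automorphism fixing all the $\alpha_i\notin\Omega$. We may assume that $\deg\alpha_1-k\geq2$. The cycles $(\alpha_1\ \gamma\ \gamma')$ with $\gamma,\gamma'\in\Omega\smallsetminus\{\alpha_1,\ldots,\alpha_k\}$ then show that every such $\gamma$ is conjugate to $\alpha_1$ over $\Q(\alpha_2,\ldots,\alpha_k)$.
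\end{proof}

We construct $Z_F$ by induction on $k$, taking $Z_F=\varnothing$ for $k=0$. Let $F_0(x_2,\ldots,x_k)$ be the leading coefficient of $F$ in $x_1$, and put
\[
Z_F=Z_{F_0}\cup\{\alpha\in\calS:\deg\alpha\leq\deg F+k\}.
\]
For distinct $\alpha_i\in\calS\smallsetminus Z_F$, the polynomial $F(x,\alpha_2,\ldots,\alpha_k)$ is nonzero and has degree less than $\deg\alpha_1-k$. By Lemma~\ref{lem:degree} it does not vanish at $\alpha_1$. Lemma~\ref{lem:reduction} now gives Theorem~\ref{thm:GMM}. \qed

\section{Classical families of polynomials}\label{sec:classical}

This section covers the cases of Theorem~\ref{thm:classical} other than (4) and (6). We say that a polynomial of degree $n$ over $\Q$ has \emph{large Galois group} if it is irreducible and its Galois group contains $A_n$. The next two observations are also made, in slightly different form, in \cite{BK26}.

\begin{lemma}\label{lem:family}
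Consider a family of polynomials over $\Q$ with finitely many members of each degree. Suppose that, in all sufficiently large degrees, the members have large Galois groups and define pairwise non-isomorphic number fields. Then the set of their roots satisfies \gen{}.
\end{lemma}

\begin{proof}
Only condition (3) needs an argument. Let $\alpha,\beta$ be roots of members of large degree, with $[L_\alpha\cap L_\beta:\Q]>2$. For $d\geq5$, a normal subgroup of $A_d$ or $S_d$ of index greater than $2$ is trivial. Hence $L_\alpha=L_\beta$, and comparing orders gives $\deg\alpha=\deg\beta=d$. For $d\geq7$, the subgroups of index $d$ in $A_d$ or $S_d$ are the point stabilizers. Thus $\Q(\alpha)\cong\Q(\beta)$, so $\alpha$ and $\beta$ are roots of the same member and are conjugate.
\end{proof}

\begin{lemma}\label{lem:signed}
If $\calS=-\calS$ and $\{\alpha^2:\alpha\in\calS\}$ is special, then $\calS$ is signed-special.
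\end{lemma}

\begin{proof}
Let $\pi\colon\Aff^n\to\Aff^n$ be the finite map that squares each coordinate, and let $V$ be an irreducible component of the closure of $B\subseteq\calS^n$. Then $\pi(V)$ is irreducible and is the closure of $\pi(B\cap V)$, so it is defined by equations $x_i=x_j$ and $x_i=s^2$ with $s\in\calS$. Its preimage is a finite union of $\calS^\pm$-special varieties of dimension at most $\dim\pi(V)=\dim V$. One of them contains $V$, and so equals $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}, cases (1), (2), (3), (5)]
For all sufficiently large $n$, the following polynomials of degree $n$ have large Galois group: the truncated exponential \cite{Sch30}; the trinomial $x^n-x-1$ \cite{Sel56,NV79}; the Bessel polynomial \cite{Fil95}, \cite[Chapter 12]{Gro78}; and $\sum_{i=0}^n(-1)^iy^i/(2i)!$ \cite{SST19}. Each family has one member per degree. Apply Lemma~\ref{lem:family} and Theorem~\ref{thm:GMM}, followed in the last case by Lemma~\ref{lem:signed}.
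\end{proof}

The facts needed for Legendre polynomials go back to Holt \cite{Hol13} and to Cullinan and Hajir \cite{CH14}. We include the short argument, since it handles both families at once.

\begin{proof}[Proof of Theorem~\ref{thm:classical}, case (7)]
Write $m=2n+\epsilon$ with $\epsilon\in\{0,1\}$. Then $\Leg_m(x)$ is a constant multiple of $x^\epsilon J_m(x^2)$, where
\[
J_m(y)=\sum_{j=0}^n(-1)^j\binom nj\prod_{i=j+1}^{n+j}(2i+2\epsilon-1)\,y^j.
\]
Let $n$ be large, and suppose that $q=2e+2\epsilon-1$ is prime, where $3n/4<e\leq n$. As $q>n$ and $3q>4n+1$, the coefficient of $y^j$ has $q$-adic valuation $1$ for $j<e$ and $0$ for $j\geq e$. So $J_m$ has an irreducible factor of degree $e$ over $\Q_q$. For $m=p$ or $m=p+1$ we may take $e=n$ and $q=p$, and hence $J_m$ is irreducible.

Conjecture D implies that the number of primes $e\leq X$ with $2e+2\epsilon-1$ prime is asymptotic to a positive multiple of $X/\log^2X$. So we may also take $e$ to be a prime in $(3n/4,n-3]$. Then $e$ divides the order of the Galois group, which therefore contains an $e$-cycle. A transitive group containing a cycle of prime length $e>n/2$ is primitive, and for $e\leq n-3$ it contains $A_n$ by Jordan's theorem. We conclude as in case (5).
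\end{proof}

\section{Manin--Mumford for Laguerre polynomials}\label{sec:Laguerre}

For $c\in\Q\smallsetminus\Z_{<0}$, consider the monic polynomial
\[
P_{n,c}(x)=n!\,L_n^{(c)}(-x)=\sum_{j=0}^n\binom nj(c+j+1)\cdots(c+n)\,x^j.
\]
For fixed $c$ and all sufficiently large $n$ it has large Galois group, by theorems of Filaseta and Lam \cite{FL02} and Hajir \cite{Haj05}. We also use its differential equation and Schur's formula \cite{Sch31} for its discriminant:
\begin{equation}\label{eq:Laguerre}
xP_{n,c}''+(x+c+1)P_{n,c}'-nP_{n,c}=0,\qquad
\disc P_{n,c}=\prod_{i=1}^n i^i(c+i)^{i-1}.
\end{equation}

\begin{lemma}\label{lem:Laguerre}
Let $a,b\in\Q\smallsetminus\Z_{<0}$ be distinct. For all sufficiently large $n$, the fields $K_a=\Q[x]/(P_{n,a})$ and $K_b=\Q[x]/(P_{n,b})$ have different discriminants.
\end{lemma}

\begin{proof}
Write $a=r/s$ in lowest terms, and assume that the denominator of $b$ is at most $s$. By the prime number theorem for arithmetic progressions, there is a prime
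\[
p=r+sm,\qquad 2n/3<m\leq n.
\]
As $n$ is large, $a$ and $b$ are $p$-integral and $a\not\equiv b\pmod p$.

Let $c\in\{a,b\}$ and $P=P_{n,c}$. The numerators of $c+1,\ldots,c+n$ are distinct nonzero integers in $(-p,2p)$. Hence
\begin{equation}\label{eq:once}
v_p(P(0))=\sum_{i=1}^nv_p(c+i)\leq1.
\end{equation}

We claim that every nonzero root of $P$ modulo $p$ is simple. If such a root has multiplicity $\mu\geq2$, the differential equation gives $\mu(\mu-1)\equiv0\pmod p$, and so $p\leq\mu\leq n$. This forces $s=1$, so $c$ is a nonnegative integer. The formula for $P$ then shows that $x^{p-c}$ divides $P$ modulo $p$. Thus $n\geq\mu+p-c\geq2p-c$, which is false for large $n$.

By the claim, \eqref{eq:once} and Hensel's lemma, $P$ factors over $\Z_p$ into two polynomials that are coprime modulo $p$, the first Eisenstein or equal to $1$, the second separable modulo $p$. So $\Z_p[x]/(P)$ is a maximal order, and \eqref{eq:Laguerre} gives
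\[
v_p(\disc K_c)=\sum_{i=1}^n i\,v_p(i)+\sum_{i=1}^n(i-1)\,v_p(c+i).
\]
The first sum does not depend on $c$. By \eqref{eq:once}, the second equals $m-1$ exactly when $c+m\equiv0\pmod p$. This holds for $c=a$ and fails for $c=b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}, cases (4), (6)]
By Lemmas~\ref{lem:Laguerre} and~\ref{lem:family}, the set in (4) satisfies \gen{}, so it is special. For $\epsilon\in\{0,1\}$, the polynomial $H_{2n+\epsilon}(x)$ is a constant multiple of $x^\epsilon P_{n,\epsilon-1/2}(-x^2/2)$. The same two lemmas, with parameters $\pm1/2$, show that the squares of the roots of the Hermite polynomials satisfy \gen{}. Theorem~\ref{thm:GMM} and Lemma~\ref{lem:signed} finish the proof.
\end{proof}

Negative integer parameters can be allowed in (4) as well, since $L_n^{(-k)}(x)$ is a constant multiple of $x^kL_{n-k}^{(k)}(x)$ for $n\geq k$.

\section{Random sequences of polynomials}\label{sec:random}

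We keep the notation of Theorem~\ref{thm:random} and write $f_n=x^n+\sum_{i<n}a_ix^i$. The $a_i$ are independent, and $a_1,\ldots,a_{n-1}$ are uniform on $I$. Implied constants may depend on $I$.

Fix a prime $p\mid H$, and let $\fbar_n\in\F_p[x]$ be the reduction of $f_n$. Each residue class contains $H/p$ elements of $I$, and the condition $a_0\neq0$ excludes at most half of all polynomials. So for all monic $g,D\in\F_p[x]$ with $\deg g=n$,
\begin{equation}\label{eq:uniform}
\Prob(\fbar_n=g)\leq2p^{-n},\qquad \Prob(D\mid\fbar_n)\leq2p^{-\deg D}.
\end{equation}
Put $\ell=\ell_n=\lceil\log^2n\rceil$, so that every bound of the form $n^{O(1)}\rho^{\ell}$ with fixed $\rho<1$ is summable over $n$. Each almost sure statement below follows from the Borel--Cantelli lemma, once the probabilities of failure are shown to be summable.

\subsection{Growing degree}
Estimates of the following kind are due to Konyagin \cite{Kon99}; see also \cite{BV19}. The weak form we need has a short proof.

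\begin{lemma}\label{lem:growing}
Almost surely, for all large $n$, each root of $f_n$ is either a root of unity of degree at most $2$, or has degree greater than $n^{1/5}$ and is not a root of unity.
\end{lemma}

\begin{proof}
Let $\zeta$ be a root of unity of order $m$ and degree $d=\varphi(m)>2$. Then $d\geq4$ and $m\leq2d^2$. By \eqref{eq:uniform}, the orders with $\ell<d\leq n$ contribute a probability of at most $4n^2p^{-\ell}$. Suppose that $d\leq\ell$. For $t=0,1,2,3$, let $s_t$ be the sum of the $a_i$ with $0<i<n$ and $i\equiv t\pmod m$. Since $1,\zeta,\zeta^2,\zeta^3$ are linearly independent over $\Q$, the equation $f_n(\zeta)=0$ determines $s_0,\ldots,s_3$ once the remaining coefficients are fixed. The $s_t$ are independent, and by the local limit theorem each takes any given value with probability $O(\sqrt{m/n})$. These orders therefore contribute $O(\sum_{m\leq2\ell^2}m^2/n^2)=O(\ell^6/n^2)$.

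Now let $\alpha$ be a nonzero algebraic integer of degree $d\leq n^{1/5}$ that is not a root of unity. Some conjugate of $\alpha$ has modulus greater than $1+1/(12d^2)$, by the following argument of Dobrowolski \cite{Dob78}. Suppose not, and take a prime $q$ with $6d<q\leq12d$. For $1\leq j\leq d$, the traces of $\alpha^j$ and $\alpha^{qj}$ from $\Q(\alpha)$ are congruent modulo $q$ and less than $3d$ in absolute value, so they are equal. By Newton's identities the $q$-th power map permutes the conjugates of $\alpha$, which makes $\alpha$ a root of unity.

Replace $\alpha$ by such a conjugate and put $L=12Hd^2$, so that $|\alpha^L|>H$. A nonzero integer polynomial with coefficients of absolute value at most $H-1$ cannot vanish at $\alpha^L$. Hence, given the other coefficients, at most one choice of $a_L,a_{2L},\ldots$ yields $f_n(\alpha)=0$, and
\[
\Prob(f_n(\alpha)=0)\leq H^{-\lfloor(n-1)/L\rfloor}\ll\exp(-cn^{3/5})
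\]
for some $c=c(H)>0$. All roots of $f_n$ have modulus $O(1)$, so a monic factor of degree $d$ has coefficients of size $\exp(O(d))$. This leaves only $\exp(O(n^{2/5}))$ candidates for $\alpha$, and the union bound is summable.
\end{proof}

\subsection{Relations modulo $p$}
Call a root of $\fbar_n$ in $\overline{\F}_p$ \emph{large} if its degree over $\F_p$ exceeds $\ell_n$.

\begin{lemma}\label{lem:large}
Almost surely, for all large $n$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item all but at most $\ell^3$ roots of $\fbar_n$, counted with multiplicity, are large;
\item every large root of $\fbar_n$ is a simple root of $\fbar_1\cdots\fbar_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, then for some $d\leq\ell$ more than $\ell^2$ roots have degree $d$. So $\fbar_n$ is divisible by a product of $\ell$ monic polynomials of degree $d$. With $q=p^d\geq2$, the number of such products is at most
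\[
\binom{q+\ell-1}{\ell}=q^\ell\prod_{i=2}^{\ell}\frac{q+i-1}{qi}\leq q^\ell(3/4)^{\ell-1}.
\]
By \eqref{eq:uniform}, (i) fails with probability at most $2\ell(3/4)^{\ell-1}$.

If (ii) fails, then $\fbar_n=Pg$, where $P$ is a monic irreducible factor of $\fbar_1\cdots\fbar_{n-1}g$ of degree $d>\ell$. Given $f_1,\ldots,f_{n-1}$ and $d$, there are $p^{n-d}$ choices for $g$ and then at most $n^2$ for $P$. So (ii) fails with probability at most $2n^2\sum_{d>\ell}p^{-d}$.
\end{proof}

The roots of $\fbar_n$ are permuted by $\xi\mapsto\xi^p$, so they do satisfy some relations. We show that every relation involves a bounded power of this map. For an integer $E\geq1$, call a tuple $(\xi_1,\ldots,\xi_k)\in\overline{\F}_p^{\,k}$ \emph{$E$-separated} if
\[
\xi_j\neq\xi_i^{p^e}\qquad\text{for all }i\neq j\text{ and }0\leq e<E.
\]

\begin{proposition}\label{prop:modp}
Let $F\in\F_p[x_1,\ldots,x_k]$ be nonzero, of degree less than $p^E$. Almost surely there is an $N$ such that $F(\xi_1,\ldots,\xi_k)\neq0$ whenever the tuple is $E$-separated and each $\xi_i$ is a large root of some $\fbar_{n_i}$ with $n_i\geq N$.
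\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $\mathcal{A}_n$ be the event that $F$ has an $E$-separated zero for which, after permuting the variables, there is a $j\geq1$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\xi_1,\ldots,\xi_j$ are roots of one monic irreducible factor $P$ of $\fbar_n$, of degree $d>\ell$;
\item $\xi_{j+1},\ldots,\xi_k$ are roots of $\fbar_1\cdots\fbar_{n-1}g$, where $g=\fbar_n/P$;
\item the polynomial $G=F(x_1,\ldots,x_j,\xi_{j+1},\ldots,\xi_k)$ is nonzero.
\end{enumerate}
Almost surely, for $N$ large, a zero violating the proposition causes $\mathcal{A}_n$ to occur with $n=\max n_i\geq N$. Indeed, let $P$ be the minimal polynomial of a coordinate with $n_i=n$, and list first all the coordinates that are roots of $P$. Then (a) and (b) hold. For (c), apply the induction hypothesis to a nonzero coefficient of $F$, viewed as a polynomial in $x_1,\ldots,x_j$; only finitely many polynomials arise in this way. It thus suffices to show that $\sum_n\Prob(\mathcal{A}_n)<\infty$.

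The roots of $P$ form a cycle of length $d$ under Frobenius. The points $\xi_1,\ldots,\xi_j$ cut it into $j$ arcs, one of which has length at least $d/k$. Let $\xi$ be the point at which that arc ends. After reordering,
\[
\xi_i=\xi^{p^{e_i}}\quad(1\leq i\leq j),\qquad 0=e_1<\cdots<e_j\leq d-d/k,
\]
and $e_{i+1}-e_i\geq E$ by separation. So $\xi$ is a root of $G(x^{p^{e_1}},\ldots,x^{p^{e_j}})$. This polynomial is nonzero: all exponents in $G$ are less than $p^E$, so distinct monomials of $G$ give distinct powers of $x$, by uniqueness of base $p$ expansions. Its degree is less than $p^{E+d-d/k}$.

Fix $f_1,\ldots,f_{n-1}$ and $d$, and count the possibilities for $\fbar_n=Pg$. There are $p^{n-d}$ choices for $g$. Given $g$, there are $O_k(n^{2k})$ choices for the permutation, the index $j$, the exponents $e_i$, and the roots $\xi_{j+1},\ldots,\xi_k$. Given these, there are fewer than $p^{E+d-d/k}$ choices for $\xi$, and $\xi$ determines $P$. By \eqref{eq:uniform},
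\[
\Prob(\mathcal{A}_n)\ll_{k,E}n^{2k}\sum_{d>\ell}p^{-d/k}\ll_k n^{2k}p^{-\ell/k},
\]
which is summable.
\end{proof}

\subsection{Frobenius congruences}
For an algebraic integer $\alpha$ in a number field $K$, the Weil height $h(\alpha)$ is the average of $\log\max(1,|\tau\alpha|)$ over the embeddings $\tau\colon K\to\C$. Conjugates have equal heights, and $h(\alpha^t)=t\,h(\alpha)$ for $t\geq1$. By Kronecker's theorem, $h(\alpha)>0$ unless $\alpha$ is zero or a root of unity. If $\alpha$ is a root of $f_n$, then Landau's inequality for the Mahler measure gives
\begin{equation}\label{eq:height}
h(\alpha)\leq\frac{\log\|f_n\|_2}{\deg\alpha}\ll\frac{\log 2n}{\deg\alpha}.
\end{equation}

The next lemma is a variant of the argument of \cite{AD00}. The device of strengthening a congruence by taking $p$-th powers is also known; see \cite{ADZ14}. Congruences are taken in the ring of integers of $\Qbar_p$.

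\begin{lemma}\label{lem:Frobenius}
For $\delta>0$ and $E\geq1$ there is $c=c(p,\delta,E)>0$ with the following property. Let $\alpha,\beta$ be conjugate nonzero algebraic integers in a number field $K$ that are not roots of unity, and let $1\leq e\leq E$. If
\[
\sigma\beta\equiv(\sigma\alpha)^{p^e}\pmod p
\]
for at least $\delta[K:\Q]$ embeddings $\sigma\colon K\to\Qbar_p$, then $h(\alpha)\geq c$.
\end{lemma}

\begin{proof}
Put $t=\lceil2/\delta\rceil$ and $\gamma=\beta^{p^t}-\alpha^{p^{t+e}}$. The two terms have different heights, so $\gamma\neq0$. For $s\geq1$, a congruence $x\equiv y\pmod{p^s}$ implies $x^p\equiv y^p\pmod{p^{s+1}}$. Hence $p^{t+1}$ divides $\sigma\gamma$ for each of the given $\sigma$. The nonzero integer $N_{K/\Q}(\gamma)$ is therefore divisible by $p^{2[K:\Q]}$. Estimating it through the complex embeddings, we get
\[
2\log p\leq\frac{\log|N_{K/\Q}(\gamma)|}{[K:\Q]}\leq\log2+(p^t+p^{t+e})\,h(\alpha).
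\]
So $c=(\log2)/(2p^{t+E})$ works.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:random}}
Fix a realization for which Lemmas~\ref{lem:growing} and~\ref{lem:large} hold, and for which Proposition~\ref{prop:modp} holds for all of the countably many $k$, $E$ and $F$. Let $\calS$ be the set of roots. We check the hypothesis of Lemma~\ref{lem:reduction}.

Let $F\in\Z[x_1,\ldots,x_k]$ be nonzero. Dividing by a power of $p$, we may assume that its reduction $\bar F$ is nonzero. Choose $E\geq1$ with $\deg F<p^E$, and put $\delta=1/(2k^2E)$. Take $N$ so large that Proposition~\ref{prop:modp} applies to $\bar F$, and that for all $n\geq N$:
\begin{itemize}
\item the conclusions of Lemmas~\ref{lem:growing} and~\ref{lem:large} hold;
\item $\ell_n^3\leq n^{1/5}/(2k)$;
\item every root of $f_n$ of degree greater than $n^{1/5}$ has height less than $c(p,\delta,E)$.
\end{itemize}
The last requirement can be met by \eqref{eq:height}. Let $Z_F$ consist of the roots of $f_1,\ldots,f_N$ and the roots of unity of degree at most $2$ in $\calS$.

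Suppose that $F(\alpha_1,\ldots,\alpha_k)=0$ with distinct $\alpha_i\in\calS\smallsetminus Z_F$. Then $\alpha_i$ is a root of some $f_{n_i}$ with $n_i>N$, has degree greater than $n_i^{1/5}$, and is not a root of unity. Let $K=\Q(\alpha_1,\ldots,\alpha_k)$. For an embedding $\sigma\colon K\to\Qbar_p$, let $\xi_i\in\overline{\F}_p$ be the reduction of $\sigma\alpha_i$, so that $\bar F(\xi_1,\ldots,\xi_k)=0$.

As $\sigma$ varies, $\sigma\alpha_i$ is equidistributed over more than $n_i^{1/5}$ distinct roots of $f_{n_i}$. By Lemma~\ref{lem:large}(i), $\xi_i$ is a large root of $\fbar_{n_i}$ for all but a proportion $1/(2k)$ of the $\sigma$. So for at least half of the embeddings all the $\xi_i$ are large, and then the tuple is not $E$-separated, by Proposition~\ref{prop:modp}. By the pigeonhole principle there are $i\neq j$ and $0\leq e<E$ such that, for at least $\delta[K:\Q]$ embeddings, $\xi_i$ and $\xi_j$ are large and
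\[
\xi_j=\xi_i^{p^e}.
\]

Consider such an embedding. Both $\xi_i$ and $\xi_j$ are common roots of $\fbar_{n_i}$ and $\fbar_{n_j}$. Lemma~\ref{lem:large}(ii), applied to $\max(n_i,n_j)$, shows that $n_i=n_j$, say $n$, and that both are simple roots of $\fbar_n$. By Hensel's lemma each lifts to a unique root of $f_n$, which lies in the maximal unramified extension of $\Q_p$. If $\phi$ is the Frobenius automorphism of that extension, uniqueness gives
\[
\sigma\alpha_j=\phi^e(\sigma\alpha_i)\equiv(\sigma\alpha_i)^{p^e}\pmod p.
\]
In particular $\alpha_i$ and $\alpha_j$ are conjugate, and $e\geq1$ because they are distinct. Lemma~\ref{lem:Frobenius} now yields $h(\alpha_i)\geq c(p,\delta,E)$, contrary to the choice of $N$. Thus the hypothesis of Lemma~\ref{lem:reduction} holds, and $\calS$ is special. \qed

\end{document}
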